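\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}
\title{A linear proof of the Gabber--Vasiu theorem on automorphisms of
truncated Barsotti--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Consider a $p$-divisible group $D$ of codimension $c$ and
dimension $d$ over an algebraically closed field of characteristic $p$. Gabber
and Vasiu proved that the numbers $\dim(\mathbf{Aut}(D[p^m]))$ form a concave
sequence bounded by $cd$ which, from $m=1$ on, grows strictly until $D[p^m]$
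determines $D$ and is constant afterwards. We give a short proof based on one
additive map, $e\mapsto e-FeF^{-1}$, defined on the linear endomorphisms of the
Dieudonn\'e module. An explicit infinite product replaces the group actions of
the original proof. The fact that some truncation determines $D$ is obtained
along the way.

\section{Introduction}\label{S1}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$.
Throughout, $D$ is a $p$-divisible group over $k$, with codimension $c$,
dimension $d$, and height $r=c+d>0$. The set $\mathbb N$ contains $0$, and
``decreasing'' is meant in the weak sense.

For $m\in\mathbb N$, we say that $D[p^m]$ {\it determines} $D$ if every
$p$-divisible group $C$ over $k$ of codimension $c$ and dimension $d$ with
$C[p^m]\cong D[p^m]$ is isomorphic to $D$. The least such $m$ is the
{\it isomorphism number} $n_D$. Its existence goes back to Manin [Ma, Ch. III],
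and Traverso showed that $n_D\le cd+1$, cf. [Tr, Thm. 3]. We will use neither
result.

\subsection{The theorem}

Put $\gamma_D(m):=\dim(\mathbf{Aut}(D[p^m]))$, where $\mathbf{Aut}$ denotes the
automorphism group scheme over $k$. Put $a_D:=\dim_k\Hom(\alpha_p,D)$. Our goal
is a simpler proof of the following result, which is [GV, Thm. 1].

\begin{thm}[Gabber--Vasiu]\label{T1}
The numbers $\gamma_D(m)$ behave as follows.

\medskip
{\bf (a)} For every $l\in\mathbb N$, the differences
$\gamma_D(i+l)-\gamma_D(i)$, $i\in\mathbb N$, are non-negative and form a
decreasing sequence.

\smallskip
{\bf (b)} When $cd>0$, one has
$a_D^2\le\gamma_D(1)<\gamma_D(2)<\cdots<\gamma_D(n_D)$.

\smallskip
{\bf (c)} One has $\gamma_D(i)=\gamma_D(n_D)\le cd$ for every $i\ge n_D$.
\end{thm}

The difficulty lies in the link between $\gamma_D$ and $n_D$, which we state
separately.

\begin{thm}\label{T2}
Let $m\ge 1$. Then $D[p^m]$ determines $D$ if and only if
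$\gamma_D(m+1)=\gamma_D(m)$.
\end{thm}

Theorem \ref{T1} (a) is proved in Subsection \ref{PTa}, and both theorems are
completed in Subsection \ref{PT}. In Section \ref{S4} we also recover the next
two statements, which are [GV, Cor. 1 and Thm. 4].

\begin{cor}\label{C1}
One always has $n_D\le cd$. When $cd>0$, one also has $n_D\le cd+1-a_D^2$.
\end{cor}

\begin{cor}\label{C2}
For $1\le m<n_D$, the truncated Barsotti--Tate groups of level $m+1$ over $k$
that lift $D[p^m]$ fall into infinitely many isomorphism classes.
\end{cor}

\subsection{The method}

Let $(M,F,V)$ be the Dieudonn\'e module of $D$. There is a lattice $Z$ in
$\End(M)[\frac1p]$ such that the groups with the same $p^m$-torsion as $D$ are
given by the Frobenius maps $\Phi=(1+x)F$ with $x\in p^mZ$. If
$\gamma_D(m+1)=\gamma_D(m)$, a dimension count shows that the additive equation
$$uF-Fu=\Phi-F$$
has a solution $u$ in a fixed set $N$ of endomorphisms, any $r$ of which have
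product zero modulo $p$. For such a solution we have the exact identity
$$(1+u)^{-1}\Phi(1+u)-F=(1+u)^{-1}(\Phi-F)\,u.$$
Thus conjugation multiplies the error $\Phi-F$ by $u$. Although $u$ need not be
divisible by $p$, every $r$ conjugations gain a factor $p$, and in the limit
$\Phi$ is conjugate to $F$. The converse comes from the same nilpotence and
from the irreducibility of a vector space.

Besides elementary facts about group schemes, we use three textbook results.

\medskip
{\bf (i)} Classical contravariant Dieudonn\'e theory. Over a perfect field $K$,
commutative group schemes of $p$-power order (resp. $p$-divisible groups) are
antiequivalent to Dieudonn\'e modules of finite length (resp. free of finite
rank) over $W(K)$. This is compatible with extensions of perfect fields, and
$D[p^m]$ corresponds to $M/p^mM$. See [De, Ch. III].

\smallskip
{\bf (ii)} A homomorphism $f:G\to G'$ of linear algebraic groups over $k$ has
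closed image, of dimension $\dim(G)-\dim(\Ker(f))$, and $f(G^0)=f(G)^0$. Here
$G^0$ is the identity component, which has finite index. See [Sp, Sects. 2.2
and 5.3].

\smallskip
{\bf (iii)} Kolchin's theorem: a group of unipotent matrices over $k$ is upper
triangular in a suitable basis. See [Sp, Prop. 2.4.12].

\subsection{Earlier work}

The proof in [GV] lets the Greenberg realizations of a dilatation of the general
linear group of $M$ act on varieties of Frobenius maps. It takes from
[Va1, Lemma 2.2.1 and Thm. 2.4] the identification of the orbits with
isomorphism classes, the unipotence of the connected stabilizers, and their
comparison with $\mathbf{Aut}(D[p^m])$ through crystalline Dieudonn\'e theory.
It then applies the closedness of orbits of unipotent groups on affine varieties
and the existence of $n_D$. Xiao's extension to $F$-crystals [Xi] also goes
through such actions, while [LNV] uses the theorem as an input. Below there are
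no orbits or stabilizers to construct or compare, and no crystalline theory or
slope decomposition is needed.

Several of our steps have predecessors. The characteristic polynomial argument
in Lemma \ref{Lnil} is taken from the second proof of [GV, Cor. 6], and the two
estimates of Lemma \ref{Lbounds} are obtained essentially as in
[GV, Subsect. 3.5]. Lemma \ref{Lpert} is a variant of [NV, Thm. 2.2 (a)].
Proposition \ref{P2} is an analogue of Nie's linearization lemma in equal
characteristic, and it ends with the same covering argument, cf.
[Ni, Subsect. 1.3 and Sect. 3]; the ideal $N$ does the work of the Bruhat
decomposition and the Moy--Prasad filtration used there. Successive
approximation along the slope decomposition is used in [Va2] to bound $n_D$.
The idea that a linear obstruction bounds the level which determines a lattice
goes back to Maranda [Mar]. Our contribution is the argument for Proposition
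\ref{P1}, which reaches the exact level directly, and the arrangement of the
whole proof around Lemma \ref{LS}. We prove all the borrowed steps in full.
The relative versions in [GV, Sect. 5] are not treated here.

\section{Endomorphisms of truncations}\label{S2}

This section is additive. We describe the endomorphisms of $D[p^m]$ as the
kernel of a map $\Delta$, and we read the increments of $\gamma_D$ from the
image of $\Delta$.

\subsection{Notations}

Let $W:=W(k)$ be the Witt ring and $\sigma$ its Frobenius. The module $M$ is
free of rank $r$ over $W$, the maps $F$ and $V$ are $\sigma$-linear and
$\sigma^{-1}$-linear, and $FV=VF=p$. Both maps are bijective on $M[\frac1p]$.
Hence on $\bar M:=M/pM$ we have $\Ker(F)=V\bar M$ and $\Ker(V)=F\bar M$. For
semilinear endomorphisms $f,g$ of $M[\frac1p]$, the congruence $f\equiv g$
modulo $p^m$ means that $(f-g)(M)\subset p^mM$. Put
$$E:=\End_W(M),\qquad
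Z:=\{x\in E[\tfrac1p]\mid xF(M)\subset M\text{ and }Vx(M)\subset M\}.$$
Since $pM\subset FM$, we have $E\subset Z\subset p^{-1}E$. So $Z$ is a free
$W$-module of rank $r^2$. For $e\in E$, the element
$\phi(e):=FeF^{-1}=V^{-1}eV$ lies in $Z$. Define
$$\Delta:E\to Z,\qquad \Delta(e):=e-\phi(e).$$
Then
$$\Delta(e)F=eF-Fe\qquad\text{and}\qquad V\Delta(e)=Ve-eV.\leqno(1)$$
For $m\in\mathbb N$ put
$$\Lambda_m:=\{e\in E\mid\Delta(e)\in p^mZ\},\qquad H_m:=\Lambda_m/p^mE.$$
By (1), $\Lambda_m$ is the ring of all $e\in E$ that commute with $F$ and $V$
modulo $p^m$. Thus $H_m$ is the endomorphism ring of the Dieudonn\'e module
$M/p^mM$.

If $L$ is a free $W$-module of rank $s$, then the Witt components of the
coordinates in a basis make $L/p^mL$ a connected commutative linear algebraic
group of dimension $ms$. Linear and $\sigma$-linear maps induce homomorphisms of
these algebraic groups. In particular $\Delta:E/p^mE\to Z/p^mZ$ is such a
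homomorphism, and its kernel $H_m$ is an algebraic group.

\subsection{Three properties of $H_m$}

\begin{lemma}\label{Ldim}
We have $\gamma_D(m)=\dim(H_m)$.
\end{lemma}

\pf The scheme $\mathbf{Aut}(D[p^m])$ is open and non-empty in the group scheme
of endomorphisms $\mathbf{End}(D[p^m])$, so the two have the same dimension. The
formation of $E$, $Z$, and $\Delta$ commutes with the flat extension $W\to W(K)$
for each algebraically closed field $K\supset k$. Dieudonn\'e theory therefore
gives bijections $\mathbf{End}(D[p^m])(K)\cong H_m(K)$, natural in $K$. This
suffices, because the dimension of a $k$-scheme of finite type is the least $n$
such that every point with values in such a field $K$ comes from an
algebraically closed subfield of transcendence degree at most $n$ over $k$.\eop

\begin{lemma}\label{Lbounds}
We have $a_D^2\le\gamma_D(1)$, and $\gamma_D(m)\le cd$ for all $m$.
\end{lemma}

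\pf The space $\bar M/(F\bar M+V\bar M)$ has dimension $a_D$. As
$\dim(F\bar M)+\dim(V\bar M)=r$, so does
$F\bar M\cap V\bar M=\Ker(V)\cap\Ker(F)$. The linear maps from the first space
to the second form a vector space of dimension $a_D^2$ inside $H_1$.

Let $m\ge1$ and $B:=D[p^m]$. A tangent vector to $\mathbf{End}(B)$ at $0$ is an
endomorphism of $B_{k[\varepsilon]}$ that vanishes modulo $\varepsilon$, where
$\varepsilon^2=0$. By adjunction, it is a homomorphism from $B$ to the functor
$R\mapsto\Ker(B(R[\varepsilon])\to B(R))=\Lie(B)\otimes_kR$. So the tangent
space is $\Hom(B,\mathbb G_a)\otimes_k\Lie(B)$. The first factor is the Lie
algebra of the Cartier dual of $B$ and has dimension $c$. The second has
dimension $d$. Hence $\gamma_D(m)\le cd$.\eop

Let $N\subset\Lambda_1$ be the inverse image of the identity component $H_1^0$
of the additive group $H_1$. It contains $pE$.

\begin{lemma}\label{Lnil}
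The group $N$ is a two-sided ideal of finite index in $\Lambda_1$, and
$N^r\subset pE$.
\end{lemma}

\pf Left or right multiplication by an element of $H_1$ is an endomorphism of
the algebraic group $H_1$, so it preserves $H_1^0$. This gives the first
assertion.

The maps $F$ and $V^{-1}$ induce $\sigma$-linear bijections
$\bar M/V\bar M\to F\bar M$ and $V\bar M\to\bar M/F\bar M$ that commute with
each $e\in H_1$. The characteristic polynomial of $e$ on $\bar M$ is the product
of those on the two sources, and also the product of those on the two targets.
It is therefore fixed by $\sigma$, i.e. its coefficients lie in $\mathbb F_p$.
So it is constant on the connected set $H_1^0$, which contains $0$. Thus the
ideal $H_1^0$ consists of nilpotent elements, and $1+H_1^0$ is a group of
unipotent matrices. By Kolchin's theorem, $H_1^0$ is strictly upper triangular
in some basis of $\bar M$. Hence $(H_1^0)^r=0$.\eop

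\subsection{The image of $\Delta$}

Consider the $k$-vector space $\bar Z:=Z/pZ$. For $m\in\mathbb N$, let $S_m$ be
the image of $p^{-m}\Delta(\Lambda_m)$ in $\bar Z$. It is an additive subgroup,
and we do not claim that it is a $k$-subspace.

\begin{lemma}\label{LS}
{\bf (a)} The subgroup $S_m$ is closed in $\bar Z$, of codimension
$\gamma_D(m+1)-\gamma_D(m)$.

\smallskip
{\bf (b)} If $m\ge1$ and $S_m=\bar Z$, then $p^mZ\subset\Delta(N)$.
\end{lemma}

\pf The group $G:=\Lambda_m/p^{m+1}E$ is the inverse image of $H_m$ in
$E/p^{m+1}E$, so it has dimension $r^2+\gamma_D(m)$ by Lemma \ref{Ldim}. The map
$\Delta$ induces a homomorphism
$$\delta:G\to T:=p^mZ/p^{m+1}Z$$
with kernel $H_{m+1}$. Hence $\delta(G)$ is closed, of dimension
$r^2+\gamma_D(m)-\gamma_D(m+1)$. Multiplication by $p^m$ is a homeomorphism
$\bar Z\to T$, given on each coordinate by $t\mapsto(0,\ldots,0,t^{p^m})$. It
carries $S_m$ onto $\delta(G)$. This proves (a).

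In case (b) we have $\delta(G)=T$. As $T$ is connected, $\delta(G^0)=T$.
Reduction modulo $p$ maps $G^0$ into $H_1^0$. So each $x\in p^mZ$ can be written
as $\Delta(v_0)+px'$ with $v_0\in N$ and $x'\in p^mZ$. Repeating this with $x'$,
and so on, we get $x=\Delta(v_0+pv_1+p^2v_2+\cdots)$. The sum lies in
$N+pE=N$.\eop

\subsection{Proof of Theorem \ref{T1} (a)}\label{PTa}

From $p\Lambda_m\subset\Lambda_{m+1}$ we get $S_m\subset S_{m+1}$. So Lemma
\ref{LS} (a) gives the case $l=1$. The general case follows by adding $l$
consecutive differences.\eop

\section{Isomorphism classes with a given truncation}\label{S3}

In this section $m\ge1$. We show that $D[p^m]$ determines $D$ exactly when
$S_m=\bar Z$.

\subsection{Perturbations of $F$}

An {\it $m$-perturbation} is a $\sigma$-linear bijection $\Phi$ of $M[\frac1p]$
such that $\Phi\equiv F$ and $p\Phi^{-1}\equiv V$ modulo $p^m$. Then
$(M,\Phi,p\Phi^{-1})$ is the Dieudonn\'e module of a $p$-divisible group $C$ of
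codimension $c$ and dimension $d$ with $C[p^m]\cong D[p^m]$. Every such $C$
arises in this way: lift an isomorphism between the Dieudonn\'e modules modulo
$p^m$ to a $W$-linear isomorphism. Therefore {\it $D[p^m]$ determines $D$ if and
only if every $m$-perturbation is conjugate to $F$ under $\GL(M)$.}

\begin{lemma}\label{Lpert}
The $m$-perturbations are the maps $(1+x)F$ with $x\in p^mZ$.
\end{lemma}

\pf Write $\Phi=(1+x)F$ with $x\in E[\frac1p]$. We first check that each of the
two conditions forces $1+x\in\GL(M)$. If $x\in pZ$, then $x(M)\subset FM$ and
$x(FM)\subset pM$; so $x\in E$ and $x^2\in pE$, and $1+x$ is invertible. If
$\Phi$ is an $m$-perturbation, then $p\Phi^{-1}(M)$ and $VM$ contain $pM$ and
agree modulo $pM$. They are thus equal, and $1+x=(p\Phi^{-1})^{-1}V$ maps $M$
onto $M$.

For $1+x\in\GL(M)$, the lemma follows from the formulas
$\Phi-F=xF$ and $V-p\Phi^{-1}=Vx(1+x)^{-1}$.\eop

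\subsection{The case $S_m=\bar Z$}

\begin{prop}\label{P1}
If $S_m=\bar Z$, then every $m$-perturbation $\Phi_0$ is conjugate to $F$ under
$\GL(M)$.
\end{prop}

\pf We construct $m$-perturbations $\Phi_n=(1+x_n)F$ inductively. Given
$\Phi_{n-1}$, we have $x_{n-1}\in p^mZ$ by Lemma \ref{Lpert}. By Lemma \ref{LS}
(b) there is $u_n\in N$ with $\Delta(u_n)=x_{n-1}$. Since $\Delta$ commutes with
multiplication by $p$, we can choose $u_n$ in $p^jN$, where $j$ is the largest
integer with $x_{n-1}\in p^{m+j}Z$ (and $u_n=0$ if $x_{n-1}=0$).

The element $1+u_n$ lies in $\GL(M)$ by Lemma \ref{Lnil}. It commutes with $F$
and $V$ modulo $p^m$, because $\Delta(u_n)\in p^mZ$. So
$$\Phi_n:=(1+u_n)^{-1}\Phi_{n-1}(1+u_n)$$
is again an $m$-perturbation. By (1) we have $\Phi_{n-1}-F=u_nF-Fu_n$, whence
$$(1+u_n)(\Phi_n-F)=(\Phi_{n-1}-F)+\Phi_{n-1}u_n-u_nF=(\Phi_{n-1}-F)u_n.$$
Put $h_n:=(1+u_1)\cdots(1+u_n)$. By induction,
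$$h_n^{-1}\Phi_0h_n-F=\Phi_n-F=h_n^{-1}(\Phi_0-F)\,u_1u_2\cdots u_n.\leqno(2)$$
Lemma \ref{Lnil} gives $u_1\cdots u_n\in p^{\lfloor n/r\rfloor}E$. So
$x_n\to0$ in the $p$-adic topology, and then $u_n\to0$ by our choice. Hence
$h_n$ converges to an element $h\in\GL(M)$, and (2) gives
$h^{-1}\Phi_0h=F$.\eop

\subsection{The case $S_m\ne\bar Z$}

\begin{prop}\label{P2}
If $S_m\neq\bar Z$, then some $m$-perturbation is not conjugate to $F$ under
$\GL(M)$.
\end{prop}

\pf For $e\in\Lambda_1$ and $x\in Z\subset p^{-1}E$, both $exF$ and
$Vex=eVx+(Ve-eV)x$ preserve $M$. So $\Lambda_1$ acts on $Z$ by left
multiplication, and it acts $k$-linearly on $\bar Z$. The ideal $N$ acts
nilpotently on $\bar Z$, since $N^{2r}\subset p^2E\subset p\Lambda_1$.

Among the $\Lambda_1$-stable subspaces of $\bar Z$ not contained in $S_m$,
choose a minimal one $Y$. The span of $NY$ is $\Lambda_1$-stable, and it is
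smaller than $Y$ by nilpotence. Hence $NY\subset S_m$. For $h$ in the group
$\Lambda_1^\times=\Lambda_1\cap\GL(M)$, put
$$Y_h:=\{y\in Y\mid hy\in S_m\}.$$
This set is closed by Lemma \ref{LS} (a), and $Y_h\ne Y$ because $hY=Y$. As
$NY\subset S_m$, it depends only on $h$ modulo $N$. So there are only finitely
many sets $Y_h$, and they cannot cover the irreducible variety $Y$. Choose
$y\in Y$ outside all of them, and lift it to $z\in Z$.

By Lemma \ref{Lpert}, $\Phi:=(1+p^mz)F$ is an $m$-perturbation. Suppose that
$h\Phi=Fh$ with $h\in\GL(M)$. Then also $h(p\Phi^{-1})=Vh$, so
$h\in\Lambda_m\subset\Lambda_1$. The equation $h\Phi=Fh$ says that
$p^mhz=\Delta(-h)$. Thus $hy\in S_m$, contrary to the choice of $y$.\eop

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}\label{PT}

By Lemma \ref{LS} (a), we have $\gamma_D(m+1)=\gamma_D(m)$ if and only if
$S_m=\bar Z$. So Propositions \ref{P1} and \ref{P2} prove Theorem \ref{T2}.

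It remains to prove Theorem \ref{T1} (b) and (c). If $cd=0$, the only group of
codimension $c$ and dimension $d$ is $(\mathbb Q_p/\mathbb Z_p)^c$ or
$\mu_{p^\infty}^d$. Then $n_D=0$, and $\gamma_D$ vanishes by Lemma
\ref{Lbounds}.

Let $cd>0$. Then $D[p^0]$ does not determine $D$. Indeed, in
$(\mathbb Q_p/\mathbb Z_p)^c\times\mu_{p^\infty}^d$ one can replace a factor
$\mathbb Q_p/\mathbb Z_p\times\mu_{p^\infty}$ by the $p$-divisible group of a
supersingular elliptic curve, and this changes the isomorphism class but not $c$
or $d$. By Theorem \ref{T1} (a) and Lemma \ref{Lbounds}, the sequence $\gamma_D$
is weakly increasing and bounded by $cd$. So there is a least $n\ge1$ with
$\gamma_D(n+1)=\gamma_D(n)$, and the same two results give
$$a_D^2\le\gamma_D(1)<\cdots<\gamma_D(n)=\gamma_D(n+1)=\gamma_D(n+2)=\cdots
\le cd.$$
By Theorem \ref{T2}, the number $n_D$ exists and equals $n$.\eop

\section{Applications}\label{S4}

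\subsection{Proof of Corollary \ref{C1}}

We may suppose that $cd>0$. Theorem \ref{T1} (b) and (c) give
$a_D^2+n_D-1\le cd$. If $n_D=1$, then $n_D\le cd$. If $n_D\ge2$, then
$\gamma_D(1)\ge\gamma_D(2)-\gamma_D(1)\ge1$ by Theorem \ref{T1} (a) and (b), so
$n_D\le\gamma_D(n_D)\le cd$.\eop

\subsection{Proof of Corollary \ref{C2}}

We have $S_m\ne\bar Z$ by Proposition \ref{P1}. We repeat the proof of
Proposition \ref{P2} with two actions. For $e\in\Lambda_1$ we have
$\phi(e)=e-\Delta(e)\in E$ and $\phi(e)F=Fe$. So $x\mapsto x\phi(e)$ is a right
action of $\Lambda_1$ on $Z$, which commutes with the left action. Choose
$Y\not\subset S_m$ minimal among the subspaces of $\bar Z$ stable under both. As
before, $NY$ and $Y\phi(N)$ lie in $S_m$.

For each $y\in Y$ fix a lift $z\in Z$. Put $g_y:=1+p^mz$, $F_y:=g_yF$, and
$V_y:=Vg_y^{-1}$. Let $B_y$ be the lift of $D[p^m]$ with Dieudonn\'e module
$(M/p^{m+1}M,F_y,V_y)$. Suppose that $B_y\cong B_{y'}$. Then some $h\in\GL(M)$
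satisfies $hF_y\equiv F_{y'}h$ and $hV_y\equiv V_{y'}h$ modulo $p^{m+1}$; in
particular $h\in\Lambda_m$. For $w:=hg_y-g_{y'}\phi(h)$, both
$$wF=hF_y-F_{y'}h\qquad\text{and}\qquad V_{y'}w=(V_{y'}h-hV_y)g_y$$
vanish modulo $p^{m+1}$. The first gives $w\in p^mE$, so that
$Vw\equiv V_{y'}w\equiv0$ modulo $p^{m+1}$. Thus $w\in p^{m+1}Z$. As
$w=\Delta(h)+p^m(hz-z'\phi(h))$, where $z'$ is the lift of $y'$, we get
$$hy-y'\phi(h)\in S_m.\leqno(3)$$
Fix $y'$. For $h\in\Lambda_1^\times$, the set of $y\in Y$ that satisfy (3) is
empty or a coset of the proper closed subgroup $\{y\in Y\mid hy\in S_m\}$. It
depends only on $h$ modulo $N$. So $\{y\mid B_y\cong B_{y'}\}$ lies in a proper
closed subset of $Y$. Finitely many such sets cannot cover $Y$.\eop

\subsection{Remark}

Let $cd>0$ and $n\ge1$. If $e\in\Lambda_{n+n_D}$, then Lemma \ref{LS} (b) gives
$u\in E$ with $\Delta(e)=p^n\Delta(u)$, and $e-p^nu$ commutes with $F$. So an
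endomorphism of $D[p^n]$ that lifts to $D[p^{n+n_D}]$ also lifts to $D$. This is
the inequality $e_D\le n_D$ of [LNV, Thm. 1.6], which is obtained there by way
of the level torsion.

\end{document}
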